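\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\e}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ah}{A_{\rm hom}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[The harmonic map energy in rough and random media]{Relaxation and homogenization of the harmonic map energy in rough and random media}
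\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\Gamma$-limits of the energies
$$u\mapsto\int_U\sum_{i=1}^3A_k\nabla u^i\cdot\nabla u^i\dx,\qquad u:U\subset\R^3\to\Sp\ \text{smooth},$$
under Dirichlet conditions. A uniformly elliptic sequence has a limit if and only if the matrices $A_k$ H-converge and the distances induced by $\cof A_k$ converge. The limit is a Dirichlet integral plus $8\pi$ times the length of a minimal connection. In particular, the formulas of Brezis--Coron--Lieb and Bethuel--Brezis--Coron hold for measurable matrix coefficients, which answers a question of Millot. For stationary ergodic $A$ with $|A|$ and $|A^{-1}|$ integrable, we prove almost sure homogenization in each of two cases:
\begin{itemize}
\item $U$ is convex,
\item $|A|$ has a finite moment of order $p>2$ and the effective line tension is positive.
\end{itemize}
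For non-convex $U$ the result is false at $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

We ask how a heterogeneous medium changes the cost of the topological singularities of sphere-valued maps. Let $U\subset\R^3$ be a bounded, connected, open set with smooth boundary and let $g\in C^\infty(\overline U;\Sp)$. Given a measurable field $A$ of symmetric positive definite matrices, we set
\begin{equation}\label{eq:F}
E_A(u)=\int_U\sum_{i=1}^3A\nabla u^i\cdot\nabla u^i\dx,\qquad
F_A(u)=\begin{cases}E_A(u)&\text{if }u\in C^\infty(\overline U;\Sp),\ u|_{\partial U}=g,\\ +\infty&\text{otherwise in }L^1(U;\Sp).\end{cases}
\end{equation}
This is the exchange energy of a composite ferromagnet in which point defects are forbidden. The restriction matters already for $A=I$: Hardt and Lin \cite{HL} found boundary data for which $\inf F_I$ exceeds the minimum of $E_I$ over Sobolev maps. Brezis, Coron and Lieb \cite{BCL} showed that the least energy needed to create singularities of degree $1$ at $a_1,\dots,a_m$ and of degree $-1$ at $b_1,\dots,b_m$ is
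\begin{equation}\label{eq:BCL}
8\pi\min_{\sigma\in S_m}\sum_{i=1}^m d(a_i,b_{\sigma(i)}),
\end{equation}
where $d$ is the geodesic distance in $U$. The minimum is called the length of a minimal connection. Bethuel, Brezis and Coron \cite{BBC} defined this length $L_d(u)$ for every $H^1$-map and proved that the lower semicontinuous envelope of $F_I$ is
\begin{equation}\label{eq:BBC}
E_I(u)+8\pi L_d(u);
\end{equation}
see also \cite{GMS}. Millot \cite{M1,M2} extended both formulas to $A=wI$ with a measurable weight that is bounded above and below, and studied their dependence on $w$. For matrix fields he proved \eqref{eq:BCL} when $A$ is continuous. He left open whether it remains true, for some distance, when $A$ is only measurable \cite{M1}.

Homogenization of manifold-valued maps has been studied in periodic media \cite{AD,BM} and in random media \cite{ABMN,DDI}. These works assume uniform growth and coercivity bounds and admit all Sobolev maps, so the singularities leave no trace in the limit. We are not aware of a homogenization result for \eqref{eq:F}, even with smooth periodic coefficients.

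We answer Millot's question in Theorem~\ref{t.measurable} and describe all $\Gamma$-limits of uniformly elliptic sequences in Theorem~\ref{t.elliptic}. We then consider $A_\e(x)=A(x/\e)$, where $A$ is stationary and ergodic with $\E[|A|+|A^{-1}|]<\infty$. Theorem~\ref{t.random} states that almost surely $F_{A_\e}$ $\Gamma$-converges to
\begin{equation}\label{eq:limit}
E_{\Ah}(u)+8\pi L_{d_\psi}(u),
\end{equation}
where $d_\psi$ is the geodesic distance of a seminorm $\psi$ given by a cell formula. We need one of the following conditions:
\begin{itemize}
\item[(a)] $U$ is convex;
\item[(b)] $\E[|A|^p]<\infty$ for some $p>2$, and $\psi$ is a norm.
\end{itemize}
Three features of this result deserve mention.
\begin{enumerate}[label=(\roman*)]
\item Relaxation and homogenization do not commute. The matrix $\Ah$ is an effective conductivity, whereas $\psi$ is the time constant of first passage percolation for the Riemannian metric $\cof A$. The former does not determine the latter.
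\item It can happen that $\psi=0$. Then the Hardt--Lin gap disappears in the limit (Example~\ref{ex:layers}).
\item The exponent in (b) is sharp. Theorem~\ref{t.counter} gives a scalar coefficient $\alpha\geq1$ with $\E[\alpha^2]<\infty$ for which convergence to \eqref{eq:limit} fails almost surely in a non-convex domain.
\end{enumerate}

For the lower bound we subtract a null Lagrangian from the energy, as in \cite{BBC}. It now oscillates with the coefficients, and we pass to the limit using the equi-integrability of the energy densities of the correctors. The truncation of correctors by means of this equi-integrability is taken from Ruf and Sch\"affner \cite{RS}. For the upper bound we adapt the dipoles of \cite{Be,BCL}. Their cross-section varies along the axis, and the axis is a Lebesgue line of $A$, so that no continuity is needed. In case (b) we glue calibrations along spheres on which $W^{1,p}$ embeds compactly into $L^\infty$, a device used in \cite{BS,BC,RS}. The counterexample is built from insulated fibres, which are a classical source of nonlocal effects in conductivity \cite{MK}.

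Section~\ref{s.prelim} fixes the setting, Section~\ref{s.results} contains the statements and Section~\ref{s.proofs} the proofs. The appendix recalls a density result.

\section{Preliminaries and notation}\label{s.prelim}

\subsection{General notation}
For a symmetric positive definite $A\in\R^{3\times3}$ we denote by $|A|$ its operator norm, and we put $\cof A=(\det A)A^{-1}$ and $|p|_A=(Ap\cdot p)^{1/2}$. If $F\in\R^{3\times3}$ has rows $F^i$, then $|F|_A^2=\sum_i|F^i|_A^2$. From $|p\times q|_{\cof A}=|A^{1/2}p\times A^{1/2}q|$ we get
\begin{equation}\label{eq:cof}
|p\times q|_{\cof A}\leq|p|_A|q|_A,\qquad
|\tau|_{\cof A}=\min_{p\times q=\tau}\tfrac12\big(|p|_A^2+|q|_A^2\big)\leq|A||\tau|.
\end{equation}
A field, or a sequence of fields, is uniformly elliptic if it lies between two fixed positive multiples of $I$. All $\Gamma$-limits are taken in $L^1(U;\Sp)$. Constants $C$ may vary from line to line.

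Two facts will be used repeatedly. An equi-integrable sequence that converges in distributions converges weakly in $L^1$. Moreover, by Egorov's theorem, if $\sigma_k\rightharpoonup\sigma$ in $L^1(U)$ and $f_k\to f$ in measure with $\sup_k\|f_k\|_\infty<\infty$, then
\begin{equation}\label{eq:product}
f_k\sigma_k\rightharpoonup f\sigma\quad\text{in }L^1(U).
\end{equation}

\subsection{Singularities and minimal connections}
For $s\in\Sp$ and $F\in\R^{3\times3}$ let
$$D(s,F)=s_1F^2\times F^3+s_2F^3\times F^1+s_3F^1\times F^2.$$
Since $D(Rs,RF)=D(s,F)$ for $R\in SO(3)$, we may take $s=e_3$ to deduce from \eqref{eq:cof} that
\begin{equation}\label{eq:calib}
2|D(s,F)|_{\cof A}\leq|F|_A^2.
\end{equation}
Let $H^1_g$ be the set of maps in $H^1(U;\Sp)$ with trace $g$. For $u\in H^1_g$ and Lipschitz $\zeta:\overline U\to\R$ we set $D(u)=D(u,\nabla u)$ and
$$\langle Ju,\zeta\rangle=\frac1{4\pi}\int_U\big(D(g)-D(u)\big)\cdot\nabla\zeta\dx.$$
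If $u$ is smooth, this integral vanishes, and by density it does so for all $\zeta\in W^{1,1}(U)$.

We denote by $\cR$ the class of maps $v\in H^1_g$ that equal $g$ near $\partial U$, are locally Lipschitz outside a finite set $S\subset U$, and satisfy $|\nabla v(x)|\leq C(1+\sum_{c\in S}|x-c|^{-1})$. For such maps $Jv=\sum_{c\in S}\deg(v,c)\delta_c$, and the degrees sum to zero \cite{BCL}.

All pseudo-distances $d$ on $\overline U$ are assumed to satisfy $d(x,y)\leq C|x-y|$. Let $\Lip_1(d)$ be the set of functions with $\zeta(x)-\zeta(y)\leq d(x,y)$. For $u\in H^1_g$ we define
$$L_d(u)=\sup_{\zeta\in\Lip_1(d)}\langle Ju,\zeta\rangle,\qquad F_{A,d}(u)=E_A(u)+8\pi L_d(u),$$
and we put $F_{A,d}=+\infty$ outside $H^1_g$. The functional $L_d$ is strongly continuous on $H^1_g$. By Kantorovich duality and Birkhoff's theorem,
\begin{equation}\label{eq:kant}
Ju=\sum_{i=1}^m(\delta_{a_i}-\delta_{b_i})\quad\Longrightarrow\quad L_d(u)=\min_{\sigma\in S_m}\sum_{i=1}^md(a_i,b_{\sigma(i)}).
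\end{equation}

For an integrable field $A$, the set of calibrations is
$$\cZ(A)=\big\{\zeta\in W^{1,1}(U):\ \nabla\zeta(x)\cdot\tau\leq|\tau|_{\cof A(x)}\text{ for all $\tau\in\R^3$ and a.e. }x\big\}.$$
Its elements satisfy $|\nabla\zeta|\leq|A|$. It is symmetric, closed in $L^1$, and stable under maxima, minima and addition of constants. If $A$ is uniformly elliptic, then
\begin{equation}\label{eq:dA}
d_A(x,y)=\sup\{\zeta(x)-\zeta(y):\ \zeta\in\cZ(A)\}
\end{equation}
is the intrinsic distance of the measurable Riemannian metric $\cof A$; see \cite{DP}. In this case $\cZ(A)=\Lip_1(d_A)$. Indeed, $d_A(\cdot,y)\in\cZ(A)$ by the stability properties, and every $\zeta\in\Lip_1(d_A)$ equals $\inf_y(\zeta(y)+d_A(\cdot,y))$.

\subsection{Stationarity and ergodicity}
Let $(T_x)_{x\in\R^3}$ be a jointly measurable, measure-preserving, ergodic action on a probability space $(\Omega,\mathcal F,\mathbb P)$. For a random variable $f$ we write $f_\e(x)=f(T_{x/\e}\omega)$, and we call $f_1$ its realization. We use the following form of the ergodic theorem \cite[Lemma 4.1]{RR}.

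\begin{lemma}\label{l.ergodic}
If $f\in L^1(\Omega)$, then almost surely $f_\e\rightharpoonup\E[f]$ in $L^1(B)$ as $\e\to0$, for every ball $B$. In particular, $f_{\e_k}$ is equi-integrable on $B$ whenever $\e_k\to0$.
\end{lemma}

Let $\cS$ be the space of bounded random variables $\phi$ with smooth realizations and bounded gradient $\nabla\phi:=\nabla\phi_1(0)$. A field $\sigma\in L^1(\Omega)^3$ is \emph{solenoidal} if almost all its realizations are divergence-free. This is equivalent to
\begin{equation}\label{eq:sol}
\E[\sigma\cdot\nabla\phi]=0\qquad\text{for all }\phi\in\cS.
\end{equation}
For sufficiency, take $\phi=\int\eta(x)f(T_{-x}\omega)\dx$ with $\eta\in C_c^\infty(\R^3)$ and $f$ bounded. For necessity, test the identity $\dv(\phi\sigma)=\sigma\cdot\nabla\phi$ with $\eta$ and take expectations. The latter argument also applies to bounded $\phi$ with uniformly Lipschitz realizations.

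\subsection{Framework and assumptions}
For a random symmetric positive definite matrix $A$ we define a symmetric matrix $\Ah$ and a seminorm $\psi$ by
\begin{align*}
\Ah\xi\cdot\xi&=\inf\big\{\E[|\xi+\nabla\phi|_A^2]:\ \phi\in\cS\big\},\\
\psi(\tau)&=\inf\big\{\E[|\sigma|_{\cof A}]:\ \sigma\in L^\infty(\Omega)^3\text{ solenoidal},\ \E[\sigma]=\tau\big\}.
\end{align*}

\begin{assumption}\label{a.random}
The random matrix $A$ satisfies
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\E[|A|+|A^{-1}|]<\infty$,
\end{enumerate}
and one of the following two conditions holds:
\begin{enumerate}[label=(A\arabic*),resume]
\item\label{A2} $U$ is convex;
\item\label{A3} $\E[|A|^p]<\infty$ for some $p>2$, and $\psi$ is a norm.
\end{enumerate}
\end{assumption}

Under \ref{A1} both $\Ah$ and $\psi$ are finite, and $|\xi|^2\leq\E[|A^{-1}|]\,\Ah\xi\cdot\xi$ by the Cauchy--Schwarz inequality. If $A\geq\lambda I$ with $\lambda>0$, then $\psi\geq\lambda|\cdot|$ is a norm. We put
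$$K=\{z\in\R^3:\ z\cdot\tau\leq\psi(\tau)\text{ for all }\tau\}$$
and define $d_\psi$ as in \eqref{eq:dA}, with the constraint $\nabla\zeta\in K$. As before, $\Lip_1(d_\psi)=\{\zeta:\nabla\zeta\in K\text{ a.e.}\}$. This is the geodesic distance of $\psi$ in $U$, and $d_\psi(x,y)=\psi(x-y)$ if $U$ is convex.

\begin{example}\label{ex:layers}
Let $A=\alpha I$ satisfy \ref{A1}.
\begin{itemize}
\item[1)] Suppose that the realizations of $\alpha$ depend only on $x_1$. Then $\Ah$ is diagonal with entries $\E[\alpha^{-1}]^{-1},\E[\alpha],\E[\alpha]$. The fields $\sigma=\mathbb P(G)^{-1}1_Ge_2$ with $G=\{\alpha<t\}$ are solenoidal, so $\psi(e_2)=\operatorname{ess\,inf}\alpha$. Unless $\alpha$ is constant, this is smaller than $|e_2|_{\cof\Ah}=(\E[\alpha]/\E[\alpha^{-1}])^{1/2}$.
\item[2)] Suppose that the realizations are products $\alpha'(x_1)\alpha''(x_2)$ of two independent stationary ergodic processes, each with essential infimum $0$. Fields of the same kind give $\psi(e_i)=0$ for $i=1,2,3$. Hence $\psi=0$, and \eqref{eq:limit} reduces to $E_{\Ah}$.
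\end{itemize}
\end{example}

The deterministic and the random case will be treated together by means of the next assumption. Given fields $A_k$, we call a sequence of Lipschitz functions $f_k$ \emph{admissible with limit $f$} if $f_k\to f$ in $L^1(U)$ and $\|f_k\|_\infty+\int_U|\nabla f_k|_{A_k}^2\dx$ is bounded.

\begin{assumption}\label{a.seq}
The fields $A_k$, the uniformly elliptic field $A$ and the pseudo-distance $d$ satisfy:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $|A_k|+|A_k^{-1}|$ is equi-integrable, and there is $\Lambda$ such that $\limsup_k\int_V|A_k|\dx\leq\Lambda|V|$ for all measurable $V\subset U$;
\item\label{H2} for $j=1,2,3$ there are Lipschitz functions $y_k^j\to x_j$ in $L^1(U)$ such that $|\nabla y_k^j|^2_{A_k}$ is equi-integrable and $A_k\nabla y_k^j\cdot\nabla f_k\to Ae_j\cdot\nabla f$ in distributions, for every admissible sequence $f_k$ with limit $f$;
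\item\label{H3} every $L^1$-limit of a subsequence of functions $\zeta_k\in\cZ(A_k)$ belongs to $\Lip_1(d)$;
\item\label{H4} every $\zeta\in\Lip_1(d)$ is the $L^1$-limit of functions $\zeta_k\in\cZ(A_k)$.
\end{enumerate}
\end{assumption}

Since $|\nabla f_k|\leq|A_k^{-1}|^{1/2}|\nabla f_k|_{A_k}$, condition \ref{H1} implies that admissible sequences converge weakly in $W^{1,1}(U)$. In particular, $\nabla f$ in \ref{H2} is a function.

\section{Main results}\label{s.results}

We begin with a fixed measurable field.

\begin{theorem}\label{t.measurable}
Let $A$ be measurable and uniformly elliptic.
\begin{enumerate}[label=(\roman*)]
\item The lower semicontinuous envelope of $F_A$ is $F_{A,d_A}$.
\item Let $g$ be constant and $a_1,\dots,a_m,b_1,\dots,b_m\in U$. Then
$$\inf\Big\{E_A(v):\ v\in H^1_g,\ Jv=\sum_{i=1}^m(\delta_{a_i}-\delta_{b_i})\Big\}=8\pi\min_{\sigma\in S_m}\sum_{i=1}^md_A(a_i,b_{\sigma(i)}).$$
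The infimum is unchanged if $v$ is required to be smooth away from the points $a_i,b_i$.
\end{enumerate}
\end{theorem}

The second result concerns sequences. We refer to \cite{JKO,MT} for H-convergence.

\begin{theorem}\label{t.elliptic}
Let $(A_k)$ be uniformly elliptic. Then $F_{A_k}$ $\Gamma$-converges if and only if $A_k$ H-converges to some $A$ and $d_{A_k}$ converges uniformly to some $d$. In this case the $\Gamma$-limit is $F_{A,d}$.
\end{theorem}

In random media no uniform ellipticity is needed.

\begin{theorem}\label{t.random}
Under Assumption~\ref{a.random}, almost surely $F_{A_\e}$ $\Gamma$-converges to $F_{\Ah,d_\psi}$ as $\e\to0$. Sequences of bounded energy are weakly relatively compact in $W^{1,1}$, and therefore
$$\lim_{\e\to0}\,\inf F_{A_\e}=\min_{u\in H^1_g}\big(E_{\Ah}(u)+8\pi L_{d_\psi}(u)\big).$$
\end{theorem}

\begin{theorem}\label{t.counter}
There are a smooth domain $U$ and a stationary ergodic coefficient $A=\alpha I$, with $\alpha\geq1$ and $\E[\alpha^2]<\infty$, such that almost surely $F_{A_\e}$ does not $\Gamma$-converge to $F_{\Ah,d_\psi}$, for any $g$.
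\end{theorem}

\begin{remark}
The formula for $\Ah$ in layered media shows that neither moment in \ref{A1} can be lowered. We do not treat non-convex domains when $\psi$ is degenerate.
\end{remark}

\section{Proofs}\label{s.proofs}

We first show that Assumption~\ref{a.seq} implies the $\Gamma$-convergence of $F_{A_k}$ to $F_{A,d}$. Afterwards we verify it in the two settings.

\subsection{Preliminary results: correctors and compensated compactness}

\begin{lemma}\label{l.correctors}
Assume \ref{H1} and \ref{H2}. Then the $y_k^j$ can be chosen to converge uniformly. Let $f_k$ be admissible with limit $f$, and let $\zeta_k\in\cZ(A_k)$ converge in $L^1$ to a Lipschitz function $\zeta$. Then, weakly in $L^1(U)$,
\begin{align}
A_k\nabla y_k^j\cdot\nabla f_k&\rightharpoonup Ae_j\cdot\nabla f,\label{eq:weak1}\\
(\nabla f_k\times\nabla y_k^j)\cdot\nabla\zeta_k&\rightharpoonup(\nabla f\times e_j)\cdot\nabla\zeta.\label{eq:weak2}
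\end{align}
\end{lemma}

\begin{proof}
We omit the index $j$ on $y_k$. Choose $\delta_k\to0$ such that $V_k=\{|y_k-x_j|>\delta_k\}$ satisfies $|V_k|\to0$. Let $\tilde y_k=x_j+\max\{-\delta_k,\min\{y_k-x_j,\delta_k\}\}$. By equi-integrability,
$$\int_U|\nabla\tilde y_k-\nabla y_k|_{A_k}^2\dx\leq2\int_{V_k}|\nabla y_k|_{A_k}^2+|A_k|\dx\to0.$$
Hence $\tilde y_k$ also satisfies \ref{H2}, and we use it in place of $y_k$.

By \eqref{eq:cof}, the left-hand sides of \eqref{eq:weak1} and \eqref{eq:weak2} are bounded in modulus by $|\nabla f_k|_{A_k}|\nabla y_k|_{A_k}$. This product is equi-integrable by the Cauchy--Schwarz inequality. Thus \eqref{eq:weak1} follows from \ref{H2}, and it suffices to prove \eqref{eq:weak2} in distributions.

Since $|\nabla\zeta_k|\leq|A_k|$, we have $\nabla\zeta_k\rightharpoonup\nabla\zeta$ in $L^1$. Therefore the divergence-free fields
$$\sigma_k=\nabla y_k\times\nabla\zeta_k=\curl(y_k\nabla\zeta_k)$$
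converge in distributions to $\sigma=e_j\times\nabla\zeta$. They converge weakly in $L^1$, because \eqref{eq:cof} gives $|\sigma_k|\leq|A_k|^{1/2}|\nabla y_k|_{A_k}$. By \eqref{eq:product}, $\nabla f_k\cdot\sigma_k=\dv(f_k\sigma_k)\to\dv(f\sigma)=\nabla f\cdot\sigma$ in distributions, as required.
\end{proof}

From now on $y_k=(y_k^1,y_k^2,y_k^3)$ converges uniformly to the identity. In particular, its components are admissible sequences.

\subsection{Proof of the $\Gamma$-liminf inequality by calibration}

\begin{proposition}\label{p.liminf}
Assume \ref{H1}, \ref{H2} and \ref{H4}. If $u_k\to u$ in $L^1$, then $F_{A,d}(u)\leq\liminf_kF_{A_k}(u_k)$.
\end{proposition}

\begin{proof}
We may assume that the energies are bounded. Then the components of $u_k$ are admissible, so $u\in W^{1,1}$ and $u$ has trace $g$. Fix $\zeta\in\Lip_1(d)$ and take $\zeta_k$ from \ref{H4}. At each point consider the quadratic forms
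$$Q_k(F)=|F|_{A_k}^2-2D(u_k,F)\cdot\nabla\zeta_k,\qquad Q(F)=|F|_A^2-2D(u,F)\cdot\nabla\zeta.$$
We use the same letters for the associated symmetric bilinear forms. By \eqref{eq:calib} we have $Q_k\geq0$. Hence, for $\xi\in L^\infty(U)^{3\times3}$,
$$Q_k(\nabla u_k)\geq2Q_k(\nabla u_k,\xi\nabla y_k)-Q_k(\xi\nabla y_k).$$
The right-hand side is a finite sum of terms as in \eqref{eq:weak1} and \eqref{eq:weak2}, with $f_k$ a component of $u_k$ or $y_k$. Each is multiplied by entries of $\xi$ and at most one component of $u_k$. Lemma~\ref{l.correctors} and \eqref{eq:product} give
$$\liminf_{k\to\infty}\int_UQ_k(\nabla u_k)\dx\geq\int_U2Q(\nabla u,\xi)-Q(\xi)\dx.$$
We choose $\xi=1_{\{|\nabla u|\leq t\}}\nabla u$ and let $t\to\infty$. With $\zeta_k=\zeta=0$ this shows $u\in H^1_g$. For general $\zeta$ it then yields the lower bound $\int_UQ(\nabla u)\dx$. Since $u_k$ is smooth,
$$E_{A_k}(u_k)=\int_UQ_k(\nabla u_k)\dx+2\int_UD(g)\cdot\nabla\zeta_k\dx.$$
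Consequently $\liminf_kE_{A_k}(u_k)\geq E_A(u)+8\pi\langle Ju,\zeta\rangle$. It remains to take the supremum over $\zeta$.
\end{proof}

\subsection{Dipoles for integrable coefficients}
Here $A$ is a fixed integrable Borel field. A point $a\in U$ is \emph{good} if $\sup_{r>0}r^{-3}\int_{U\cap B_r(a)}|A|\dx<\infty$. Summing over dyadic annuli, we then have
\begin{equation}\label{eq:goodpoint}
\int_{U\cap B_r(a)}\frac{|A(x)|}{|x-a|^2}\dx\leq C_ar.
\end{equation}
A segment $[a,b]\subset U$ with $\tau=b-a\neq0$ is \emph{good} if its endpoints and almost all its points are good, $A$ is integrable on it, and
\begin{equation}\label{eq:goodline}
\lim_{r\to0}\fint_{\{h\perp\tau,\ |h|<r\}}\int_0^1|A(a+t\tau+h)-A(a+t\tau)|\dt\,\mathrm dh=0.
\end{equation}
For every $\tau\neq0$, almost every segment $[a,a+\tau]\subset U$ is good. This follows from Lebesgue's differentiation theorem for the $L^1(\R)$-valued map $\tau^\perp\ni h\mapsto(1_UA)(h+\cdot\,\tau)$. We set
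$$\ell_A(a,b)=\int_0^1|\tau|_{\cof A(a+t\tau)}\dt.$$
Let $\cR_A$ consist of the maps in $\cR$ for which all points of $S$ are good.

\begin{lemma}\label{l.dipole}
Let $v\in\cR_A$ and $\delta>0$.
\begin{enumerate}[label=(\roman*)]
\item If $[a,b]$ is good, there is $w\in\cR_A$ with $Jw=Jv+\delta_b-\delta_a$, $\|w-v\|_{L^1}\leq\delta$ and
$$E_A(w)\leq E_A(v)+8\pi\ell_A(a,b)+\delta.$$
For bounded $A$ this holds for every segment in $U$, with $\|A\|_\infty|b-a|$ in place of $\ell_A(a,b)$.
\item The singular points of $v$ of degree zero can be removed, with a change of at most $\delta$ in $L^1$ and in energy. If $Jv=0$, the resulting map can be taken smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Proof of (ii). Let $c$ be a good point. In $B_r(c)$ replace $v(x)$ by $v(c+r\frac{x-c}{|x-c|})$. The new gradient is bounded there by $C|x-c|^{-1}$, uniformly for small $r$. By \eqref{eq:goodpoint} the energy changes by $O(r)$. We may thus assume that $v$ is $0$-homogeneous near any finitely many good points.

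If $\deg(v,c)=0$, the profile of $v$ at $c$ extends to a Lipschitz map from the unit ball to $\Sp$. Inserting a rescaled copy in $B_s(c)$ costs at most $Cs^{-2}\int_{B_s(c)}|A|\dx=O(s)$. If $Jv=0$, we obtain in this way a Lipschitz map $w$ that equals $g$ near $\partial U$. We mollify $w-g$, add $g$ and project onto $\Sp$. The gradients converge boundedly and almost everywhere, so the energies converge.

\smallskip
\textbf{Step 2.} Reduction of (i) to a constant cross-section. There are step functions $p,q:[0,1]\to\R^3$ with $p\times q=\tau$ for which
$$\frac12\int_0^1|p|^2_{A(a+t\tau)}+|q|^2_{A(a+t\tau)}\dt$$
is arbitrarily close to $\ell_A(a,b)$. Indeed, restrict the minimum in \eqref{eq:cof} to the first $n$ members of a dense sequence of pairs and let $n\to\infty$. Dominated convergence gives measurable $p,q$ with finitely many values, and we approximate their level sets by finite unions of intervals.

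We may take the break points to be good, and we add to them the singular points of $v$ on $[a,b]$. We treat the subsegments one after another, using the pair $(\sqrt s\,p,\sqrt s\,q)$ on a parameter interval of length $s$. It is therefore enough to consider constant $p,q$ and an open segment without singular points, and to prove (i) with $8\pi\ell_A(a,b)$ replaced by
$$4\pi M,\qquad M:=\int_0^1|p|^2_{A(a+t\tau)}+|q|^2_{A(a+t\tau)}\dt.$$
By Step 1 we also assume that $v$ is $0$-homogeneous near $a$ and $b$. Then $\bar v(t)=v(a+t\tau)$ is Lipschitz on $(0,1)$.

\smallskip
\textbf{Step 3.} The dipole. Write $x=a+t\tau+h$ with $h\perp\tau$, and let $\xi=(p\cdot h,q\cdot h)\in\R^2$. Since $p\times q=\tau$, we have $\mathrm dx=\mathrm dt\,\mathrm d\xi$. For $\kappa\leq1/2$ put
$$m(t)=\min\{t,1-t,\kappa\},\qquad V_\kappa=\{0<t<1,\ |\xi|<\theta m(t)\}.$$
Fix $\theta>0$ so small that $\overline{V_{1/2}}\subset U$ contains no singular point other than $a,b$, and that $|v(x)-\bar v(t)|<1$ in $V_{1/2}$. Choose a Lipschitz path of rotations taking $e_3$ to $\bar v(t)$, and compose it with the shortest rotation from $\bar v(t)$ to $v(x)$. This gives $R:V_{1/2}\to SO(3)$ with
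$$Re_3=v,\qquad|\nabla R|\leq C\dist(\cdot,\{a,b\})^{-1}.$$

Let $\beta:\R^2\to\Sp$ be smooth and rotationally equivariant, of degree $1$ or $-1$, equal to $e_3$ outside a compact subset of the unit disc, and with $\int|\nabla\beta|^2$ arbitrarily close to $8\pi$. Such maps are obtained by cutting off a concentrated inverse stereographic projection. Equivariance gives $\int\partial_i\beta\cdot\partial_j\beta=\frac12\delta_{ij}\int|\nabla\beta|^2$. We define
$$w=R\,\beta\Big(\frac{\xi}{\theta m(t)}\Big)\quad\text{in }V_\kappa,\qquad w=v\quad\text{elsewhere}.$$
Then $w\in\cR_A$, and $w\to v$ in $L^1$ as $\kappa\to0$. On a small sphere about $a$, the maps $w$ and $v$ differ only on a disc, on which $R$ is homotopic to a constant. Hence the degree at $a$ changes by $\pm1$. The degree at $b$ changes by the opposite amount, since the total degree is zero. The sign of $\deg\beta$ can be chosen so that $Jw=Jv+\delta_b-\delta_a$.

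In the two conical ends of $V_\kappa$ we have $|\nabla w|\leq C\dist(\cdot,\{a,b\})^{-1}$, uniformly in $\kappa$. By \eqref{eq:goodpoint} they carry energy $O(\kappa)$. Derivatives of $R$ are negligible as well, because $\int_{V_\kappa}|A||\nabla R|^2\dx\to0$. What remains of the energy in $V_\kappa$ is
$$\int_\kappa^{1-\kappa}\!\int_{|\eta|<1}|p|_A^2|\partial_1\beta|^2+2(Ap\cdot q)\,\partial_1\beta\cdot\partial_2\beta+|q|_A^2|\partial_2\beta|^2\,\mathrm d\eta\dt,$$
where $A$ is evaluated at the point with coordinates $(t,\theta\kappa\eta)$. By \eqref{eq:goodline} this tends to $\frac M2\int|\nabla\beta|^2$, which is arbitrarily close to $4\pi M$.

If $A$ is bounded, all points are good. For an arbitrary segment we take $p\perp q$ with $|p|=|q|$ and use $A\leq\|A\|_\infty I$ in the last integral.
\end{proof}

Let $\varrho_A(x,y)\in[0,\infty]$ be the infimum of $\sum_i\ell_A(x_i,x_{i+1})$ over polygonal paths from $x$ to $y$ made of good segments. This function is symmetric and satisfies the triangle inequality. Good segments form a Borel set of pairs, so the sets $\{\varrho_A<t\}$ are analytic. Hence $\varrho_A$ and all its sections are Lebesgue measurable.

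\begin{lemma}\label{l.distance}
Assume \ref{H1} and \ref{H3}. There is $C$ such that, whenever $B_r(a),B_r(b)\subset U$,
$$\limsup_{k\to\infty}\fint_{B_r(a)}\fint_{B_r(b)}\varrho_{A_k}(x,y)\,\mathrm dy\dx\leq d(a,b)+Cr.$$
\end{lemma}

\begin{proof}
Let $B=B_r(a)$. For almost all $x,y\in B$ we have $\varrho_{A_k}(x,y)\leq2r\int_0^1|A_k|(x+t(y-x))\dt$. We integrate, changing variables in $x$ for $t\leq1/2$ and in $y$ for $t>1/2$. This yields $x_k\in B$ such that $\zeta_k=\varrho_{A_k}(x_k,\cdot)$ satisfies
$$\fint_B\zeta_k\dx\leq16r\fint_B|A_k|\dx.$$
Let $z=\min\{\zeta_k,n\}$. For every $\tau$ we have $|z(y+\tau)-z(y)|\leq\ell_{A_k}(y,y+\tau)$ for almost all $y$ with $[y,y+\tau]\subset U$. Taking difference quotients, we get $z\in\cZ(A_k)$. Poincar\'e's inequality and the limit $n\to\infty$ show that $\zeta_k\in\cZ(A_k)$ and that $(\zeta_k)$ is bounded in $W^{1,1}(U)$.

By \ref{H3}, every $L^1$-limit point $\zeta$ of this sequence lies in $\Lip_1(d)$. It also satisfies $\fint_B\zeta\leq16\Lambda r$, and thus $\fint_{B_r(b)}\zeta\leq d(a,b)+Cr$. The claim follows from $\varrho_{A_k}(x,y)\leq\zeta_k(x)+\zeta_k(y)$.
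\end{proof}

\subsection{Construction of a recovery sequence}

\begin{proposition}\label{p.limsup}
Assume \ref{H1}, \ref{H2} and \ref{H3}. For every $v\in H^1_g$ there are $u_k\to v$ in $L^1$ with $\limsup_kF_{A_k}(u_k)\leq F_{A,d}(v)$.
\end{proposition}

\begin{proof}
The functional $F_{A,d}$ is strongly continuous on $H^1_g$. By Lemma~\ref{l.density} we may therefore assume that $v\in\cR$ is smooth outside $S=\{a_1,b_1,\dots,a_m,b_m\}$, with degree $1$ at $a_i$ and $-1$ at $b_i$. By \eqref{eq:kant} we can label the points so that $L_d(v)=\sum_id(a_i,b_i)$.

\smallskip
\textbf{Step 1.} Oscillations in the bulk. Let $r$ be so small that the closed balls $\overline{B_{8r}(c)}$, $c\in S$, are disjoint and contained in $U$. Let $U_r$ be their complement in $U$. Take $\theta_c\in C_c^\infty(B_{8r}(c);[0,1])$ with $\theta_c=1$ on $B_{4r}(c)$ and $|\nabla\theta_c|\leq1/(2r)$. Take $\chi\in C_c^\infty(U_r;[0,1])$ with $\int_{U_r}(1-\chi)|\nabla v|_I^2\dx\leq r$. For $h=(h_c)_{c\in S}$ with $|h_c|<r$ define
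$$\Psi(x)=x-\sum_{c\in S}\theta_c(x)h_c+\chi(x)(y_k(x)-x),\qquad v_{k,h}=v\circ\Psi.$$
On $B_{8r}(c)$ the map $\Psi$ is an orientation-preserving $2$-bi-Lipschitz diffeomorphism that takes $c+h_c$ to $c$. For large $k$ we thus have $v_{k,h}\in\cR$, with singular points $c+h_c$ of unchanged degrees.

On $U_r$ the map $\Psi$ does not depend on $h$. There, both $\nabla v\circ\Psi-\nabla v$ and $\nabla\Psi-(1-\chi)I-\chi\nabla y_k$ tend to zero uniformly. By convexity, \eqref{eq:weak1} and \ref{H1},
\begin{align*}
\limsup_{k\to\infty}\int_{U_r}|\nabla v_{k,h}|_{A_k}^2\dx&\leq\limsup_{k\to\infty}\int_{U_r}\chi|\nabla v\nabla y_k|_{A_k}^2+(1-\chi)|\nabla v|_{A_k}^2\dx\\
&\leq E_A(v)+\Lambda r.
\end{align*}

\smallskip
\textbf{Step 2.} Placing and removing the singularities. In $B_{8r}(c)$ we have $|\nabla v_{k,h}|\leq C|x-c-h_c|^{-1}$, with $C$ independent of $r$. Hence the average over $h$ of the energy in this ball is at most $Cr^{-2}\int_{B_{8r}(c)}|A_k|\dx$. By \ref{H1}, the upper limit of this quantity is at most $Cr$.

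We add this estimate to the one of Lemma~\ref{l.distance} and choose $h=h(k)$ for which the sum does not exceed its average. We can also require that all points $c+h_c$ be good for $A_k$. Together with Step 1 this gives
$$\limsup_{k\to\infty}\Big(E_{A_k}(v_{k,h})+8\pi\sum_i\varrho_{A_k}(a_i+h_{a_i},b_i+h_{b_i})\Big)\leq F_{A,d}(v)+Cr.$$
For fixed $k$, we apply Lemma~\ref{l.dipole}(i) to the segments of almost optimal paths from $a_i+h_{a_i}$ to $b_i+h_{b_i}$. The resulting map has $J=0$, so Lemma~\ref{l.dipole}(ii) applies. We obtain smooth maps $u_k$ with boundary values $g$ such that
$$\limsup_kF_{A_k}(u_k)\leq F_{A,d}(v)+Cr,\qquad\limsup_k\|u_k-v\|_{L^1}\leq Cr^3.$$
A diagonal argument as $r\to0$ finishes the proof.
\end{proof}

\subsection{Uniformly elliptic coefficients}

\begin{proof}[Proof of Theorem~\ref{t.elliptic}]
Suppose that $A_k$ H-converges to $A$ and $d_{A_k}\to d$ uniformly. Condition \ref{H1} is clear. Let $\hat y_k\in x_j+H^1_0(U)$ solve $\dv(A_k\nabla\hat y_k)=\dv(Ae_j)$. By H-convergence, $\hat y_k\rightharpoonup x_j$ in $H^1$ and $A_k\nabla\hat y_k\rightharpoonup Ae_j$ in $L^2$. Meyers' estimate \cite{Me} bounds $\nabla\hat y_k$ in $L^q(U)$ for some $q>2$. By the div-curl lemma, \ref{H2} holds for any Lipschitz $y_k^j$ with $\|y_k^j-\hat y_k\|_{H^1}\leq1/k$. Condition \ref{H3} follows from $\cZ(A_k)=\Lip_1(d_{A_k})$. For \ref{H4} take $\zeta_k=\min_y(\zeta(y)+d_{A_k}(\cdot,y))$. Propositions~\ref{p.liminf} and \ref{p.limsup} now give $\Gamma$-convergence to $F_{A,d}$.

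Conversely, every subsequence has a further subsequence along which $A_k$ H-converges and $d_{A_k}$ converges uniformly. It thus suffices to show that $F_{A,d}$ determines $A$ and $d$. Let $\eta\in C_c^\infty(U)$ be supported in a small ball, on which we fix a smooth unit field $\nu\perp g$. For $\xi\neq0$ put
$$\vartheta_n=n^{-1}\eta\sin(n\xi\cdot x),\qquad u_n=g\cos\vartheta_n+\nu\sin\vartheta_n.$$
These maps are smooth, and $F_{A,d}(u_n)-F_{A,d}(g)\to\frac12\int_U\eta^2A\xi\cdot\xi\dx$. This determines $A$, and hence $L_d$. Finally, $d(a,b)=L_d(v)$ if $Jv=\delta_a-\delta_b$, and such maps exist for all $a,b\in U$ by Lemma~\ref{l.dipole}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.measurable}]
Part (i) is Theorem~\ref{t.elliptic} for a constant sequence. In (ii) we have $D(g)=0$, so \eqref{eq:calib} gives $E_A(v)\geq8\pi\langle Jv,\zeta\rangle$ for all $\zeta\in\cZ(A)$. By \eqref{eq:kant} this is the lower bound.

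For the upper bound, label the points optimally. Lemma~\ref{l.distance}, applied to the constant sequence, provides $a_i'\in B_r(a_i)$ and $b_i'\in B_r(b_i)$ with $\varrho_A(a_i',b_i')\leq d_A(a_i,b_i)+Cr$. Starting from the constant map, we insert dipoles along $[b_i,b_i']$, along an almost optimal path from $b_i'$ to $a_i'$, and along $[a_i',a_i]$. Then we remove the singularities of degree zero. By Lemma~\ref{l.dipole} the energy is at most $8\pi\sum_id_A(a_i,b_i)+Cr$. The map is locally Lipschitz away from the points $a_i,b_i$. Meyers--Serrin smoothing, followed by projection onto $\Sp$, makes it smooth there with an arbitrarily small error in $H^1\cap L^\infty$.
\end{proof}

\subsection{Stochastic homogenization}

\begin{proof}[Proof of Theorem~\ref{t.random}]
We shall apply Lemma~\ref{l.ergodic} to countably many random variables, and we fix $\omega$ outside the corresponding null sets. Let $\e_k\to0$ and write $f_k$ for $f_{\e_k}$ when $f$ is a random variable. We verify Assumption~\ref{a.seq} with limit $(\Ah,d_\psi)$. Condition \ref{H1}, and with it the compactness statement, follows from \ref{A1}.

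\smallskip
\textbf{Step 1.} Proof of \ref{H2}. Consider the Hilbert space of random vectors with norm $\E[|\cdot|_A^2]^{1/2}$. Let $Y$ be the element of least norm in the closure of $e_j+\nabla\cS$. Then $\sigma=AY$ is integrable and has mean $\Ah e_j$. It is solenoidal by \eqref{eq:sol}. Choose $\phi^n\in\cS$ with $e_j+\nabla\phi^n\to Y$. If $n(k)\to\infty$ slowly enough, then $y_k=x_j+\e_k\phi_k^{n(k)}$ converges uniformly to $x_j$, and by Lemma~\ref{l.ergodic}
$$\int_U|\nabla y_k-Y_k|_{A_k}^2\dx\to0.$$
Since $|Y_k|^2_{A_k}$ is equi-integrable, so is $|\nabla y_k|^2_{A_k}$. For an admissible sequence $f_k$ and $\eta\in C_c^\infty(U)$, \eqref{eq:product} gives
$$\int_U\eta A_k\nabla y_k\cdot\nabla f_k\dx=-\int_Uf_k\sigma_k\cdot\nabla\eta\dx+o(1)\to\int_U\eta\Ah e_j\cdot\nabla f\dx.$$

\smallskip
\textbf{Step 2.} Proof of \ref{H3}. Let $\zeta_k\in\cZ(A_k)$ converge to $\zeta$ in $L^1$, and let $\sigma$ be bounded and solenoidal with mean $\tau$. Passing to the limit in $\dv(\zeta_k\sigma_k)\leq|\sigma_k|_{\cof A_k}$ gives $\partial_\tau\zeta\leq\E[|\sigma|_{\cof A}]$. We use a minimizing sequence for $\psi(\tau)$ for each rational $\tau$, and conclude that $\nabla\zeta\in K$ almost everywhere.

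\smallskip
\textbf{Step 3.} Proof of \ref{H4} under \ref{A2}. Let $\bar z\in K$. On bounded solenoidal fields, the functional $\sigma\mapsto\bar z\cdot\E[\sigma]$ is dominated by the seminorm $\E[|\sigma|_{\cof A}]$. The Hahn--Banach theorem extends it to $L^\infty(\Omega)^3$ with the same bound. Since $|A|$ is integrable, this bound makes the extension countably additive. It is therefore represented by some $z\in L^1(\Omega)^3$ with $z\cdot\tau\leq|\tau|_{\cof A}$ for all $\tau$, almost surely.

Constant fields $\sigma$ show that $\E[z]=\bar z$. The fields $\sigma=e_i\times\nabla\phi$ show, by \eqref{eq:sol}, that $z\times e_i$ is solenoidal for each $i$. Thus the realizations of $z$ are curl-free. By Lemma~\ref{l.ergodic}, suitably normalized potentials of $z_k$ converge to $\bar z\cdot x$ in $L^1_{\rm loc}(\R^3)$. We do this for a countable dense set of $\bar z\in K$. (For a related dual description of time constants on lattices, see \cite{Kr}.)

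Fix a large ball $B$, and consider the functions that are $L^1(B)$-limits of calibrations for $A_k$ on $B$. They form a closed set that is stable under maxima, minima and addition of constants. It contains $\bar z\cdot x$ for all $\bar z\in K$, and hence $\psi(\cdot-y)$ for all $y$. It therefore contains every $\zeta$ with $\zeta(x)-\zeta(y)\leq\psi(x-y)$. A function with gradient in $K$ on a convex set $V$ has the extension $\inf_{y\in V}(\zeta(y)+\psi(\cdot-y))$, which is of this kind. Taking $V=U$ proves \ref{H4}.

\smallskip
\textbf{Step 4.} Proof of \ref{H4} under \ref{A3}. The set of functions for which \ref{H4} holds is closed. So we may replace $\zeta$ by $t\,\zeta\circ\Theta$, where $t<1$ and $\Theta$ is a diffeomorphism that is $C^1$-close to the identity and maps $\overline U$ into $U$. Since $0$ is now an interior point of $K$, we may assume that
$$\nabla\zeta+\overline{B_\delta(0)}\subset K\quad\text{on the $3r$-neighbourhood of $\overline U$},$$
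for some $\delta>0$ and all small $r$.

Cover $\overline U$ by finitely many balls $B_r(x_i)$ with distinct centres $x_i\in\overline U$. On $B_{3r}(x_i)$ the function $\zeta^i=\zeta+\delta|\cdot-x_i|$ has its gradient in $K$. By Step 3 it extends to a large ball $B$, where it is the $L^1$-limit of calibrations $\zeta_k^i$. As $|\nabla\zeta_k^i|\leq|A_k|$, the differences $\zeta_k^i-\zeta^i$ are bounded in $W^{1,p}(B)$ and tend to zero in $L^p(B)$.

Fubini's theorem provides balls $B_{i,k}$, with centre $x_i$ and radius in $(2r,3r)$, such that the traces of all $\zeta_k^j-\zeta^j$ on $\partial B_{i,k}$ are bounded in $W^{1,p}$ and tend to zero in $L^p$. Since $p>2$, these traces tend to zero uniformly. For $x\in U$ set
$$\zeta_k(x)=\min\{\zeta_k^i(x):\ x\in B_{i,k}\}.$$
Each point of $U\cap\partial B_{i,k}$ lies in some $B_r(x_j)$, and there $\zeta^i-\zeta^j\geq\delta r$. For large $k$ the index $i$ is thus never active on $U\cap\partial B_{i,k}$, so $\zeta_k$ does not jump across these spheres. Hence $\zeta_k\in\cZ(A_k)$. Its $L^1$-limit is $\zeta+\delta\min_i|\cdot-x_i|$, which differs from $\zeta$ by at most $\delta r$. We let $r\to0$.

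Propositions~\ref{p.liminf} and \ref{p.limsup} now yield the theorem.
\end{proof}

\subsection{A counterexample with finite second moment}

\begin{proof}[Proof of Theorem~\ref{t.counter}]
Let $\gamma=\{(\cos s,\sin s,0):\frac12\leq s\leq2\pi-\frac12\}$. Its length lies in $(5,6)$, and its endpoints $a,b$ satisfy $|a-b|<1$. Choose $\delta\in(0,1)$ and a smooth domain $U\subset B_3(0)$ containing the closed $2\delta$-neighbourhood of $\gamma$, such that every curve in $U$ from $\overline{B_\delta(a)}$ to $\overline{B_\delta(b)}$ has length at least $4$.

\smallskip
\textbf{Step 1.} The medium. Let $\Omega=(\R^3/4\Z^3)^{\mathbb N}$, with Haar measure and coordinates $h_n$, and let $T_x(h_n)_n=(h_n-x/L_n)_n$. The scales $L_n$ will have rationally independent reciprocals, which makes the action ergodic.

Fix a unit vector $e$. We construct stationary functions $\alpha_n$ and $\phi_n$ on $\R^3$, where $\alpha_n$ does not depend on $e$, such that
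\begin{equation}\label{eq:induction}
|2e+\nabla\phi_n|\leq\alpha_n.
\end{equation}
Start with $\alpha_0=m_0=2$, $\phi_0=0$ and $L_0=1$. At stage $n$ choose $L_n\geq\max\{m_{n-1}^3,\exp(4^n)\}$ and put
$$R_n=L_n^{1/3},\quad\Gamma_n=L_n(\gamma+h_n+4\Z^3),\quad\chi_n=\min\Big\{1,\Big(1-\frac{\log\dist(\cdot,\Gamma_n)}{\log R_n}\Big)_+\Big\}.$$
Let $P_n$ be the set of endpoints of the arcs in $\Gamma_n$. On the $R_n$-neighbourhood of each arc, let $f$ be the affine function of the polar angle that agrees with $2e\cdot x$ at both endpoints. Then $|\nabla f|\leq2L_n/(5(L_n-R_n))\leq1$. By scaling, $|f-2e\cdot x|\leq C_0\dist(x,P_n)$ with an absolute constant $C_0$. Define
\begin{align*}
w_n&=\big(m_{n-1}+C_0\dist(\cdot,P_n)\big)|\nabla\chi_n|,\\
\alpha_n&=\chi_n+(1-\chi_n)\alpha_{n-1}+w_n,\\
\phi_n&=\chi_n(f-2e\cdot x)+(1-\chi_n)\phi_{n-1}.
\end{align*}
Let $m_n\geq L_n$ bound $\alpha_n$ and $|\phi_n|$, uniformly in $\omega$ and $e$. The product rule gives \eqref{eq:induction}.

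We have $1\leq\alpha_n\leq2+\sum_{j\leq n}w_j$ and
$$\E[w_n^2]\leq CL_n^2\cdot L_n^{-3}\int_1^{R_n}\frac{L_ns}{s^2\log^2R_n}\,\mathrm ds\leq\frac C{\log L_n}\leq C4^{-n}.$$
Moreover, $\mathbb P(\dist(0,\Gamma_n)\leq4R_n)\leq CL_n^{-4/3}$ is summable, and $L_{n-1}\leq R_n$. Hence $\alpha=\lim_n\alpha_n$ exists almost surely and in $L^2(\Omega)$, and almost surely
\begin{equation}\label{eq:window}
\alpha=\alpha_n\quad\text{on }B_{3L_n}(0)\text{ for all large }n.
\end{equation}
Let $A=\alpha I$, so that $|\tau|_{\cof A}=\alpha|\tau|$. If $\sigma$ is bounded and solenoidal with mean $\tau$, then \eqref{eq:sol} and \eqref{eq:induction} give $2e\cdot\tau\leq\E[\alpha_n|\sigma|]\to\E[\alpha|\sigma|]$. Thus $\psi\geq2|\cdot|$, and
\begin{equation}\label{eq:far}
d_\psi(a+h,b+h)\geq8\qquad\text{for }|h|\leq\delta.
\end{equation}

\smallskip
\textbf{Step 2.} A shortcut. Almost surely $|h_n|<\delta$ for infinitely many $n$. Pass to a subsequence of these with $h_n\to h$, and let $\e_n=1/L_n$. Suppose that $\zeta_n\in\cZ(A_{\e_n})$. By \eqref{eq:window}, for large $n$ the function $\zeta_n$ is Lipschitz, and $|\nabla\zeta_n|\leq1$ near $\gamma+h_n$. Hence
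$$|\zeta_n(a+h_n)-\zeta_n(b+h_n)|\leq6.$$
To pass this bound to $L^1$-limits, let $c$ be one of the two points and let $r<\delta$. The Riesz potential estimate gives
$$\Big|\zeta_n(c)-\fint_{B_r(c)}\zeta_n\dx\Big|\leq\frac C{L_n}\int_{B_{rL_n}(0)}\frac{(\alpha_{n-1}+w_n)(L_nc+y)}{|y|^2}\,\mathrm dy.$$
We have $\alpha_{n-1}\leq m_{n-1}$. By periodicity of the $w_j$, the mean of $\alpha_{n-1}$ over any ball of radius at least $L_{n-1}$ is at most $2+C\sum_j\E[w_j]\leq C$. So $\alpha_{n-1}$ contributes at most $C(m_{n-1}L_{n-1}+rL_n)$ to the integral.

Next, $w_n(L_nc+y)\leq m_{n-1}+C_0|y|$. For $s\leq L_n$, the support of this function meets $B_s(0)$ in a set of volume at most $C\min\{s^3,sR_n^2\}$. So $w_n$ contributes at most $C(m_{n-1}R_n+R_n^2\log L_n)$. Since $L_{n-1}\leq m_{n-1}\leq R_n=L_n^{1/3}$, the right-hand side above is at most $Cr+o(1)$.

Steps 1 and 2 of the proof of Theorem~\ref{t.random} use only \ref{A1}. Consequently every $L^1$-limit point $\zeta$ of $(\zeta_n)$ belongs to $\Lip_1(d_\psi)$, and by the last estimate $|\zeta(a+h)-\zeta(b+h)|\leq6$. Let $d'(x,y)$ be the supremum of $\zeta(x)-\zeta(y)$ over all functions with these two properties. Then \ref{H1}--\ref{H3} hold along $\e_n$ with limit $(\Ah,d')$.

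Take $v\in\cR$ with $Jv=\delta_{a+h}-\delta_{b+h}$. Proposition~\ref{p.limsup} and \eqref{eq:far} give maps $u_n\to v$ with
$$\limsup_nF_{A_{\e_n}}(u_n)\leq E_{\Ah}(v)+48\pi<E_{\Ah}(v)+64\pi\leq F_{\Ah,d_\psi}(v).$$
The $\Gamma$-liminf inequality therefore fails.
\end{proof}

\appendix
\section{Approximation by maps with finitely many singularities}

The following result is due to Bethuel and Zheng \cite{BZ}. We include the proof, which uses the projection argument of \cite{HKL}, to obtain the exact form needed above.

\begin{lemma}\label{l.density}
Every $u\in H^1_g$ is a strong $H^1$-limit of maps in $\cR$ that are smooth outside finitely many points, each of degree $\pm1$.
\end{lemma}

\begin{proof}
Choose $f_n\in g+C_c^\infty(U;\R^3)$ with $f_n\to u$ in $H^1$ and almost everywhere. For $|a|<1/2$ let $\Pi_a(y)$ be the point where the ray from $a$ through $y$ meets $\Sp$. Then $\Pi_a$ is the identity on $\Sp$, and $|\nabla\Pi_a(y)|\leq C|y-a|^{-1}$. With $V_n=\{|f_n|<3/4\}$ we have $|V_n|\to0$, and so
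$$\int_{|a|<1/2}\int_{V_n}|\nabla(\Pi_a\circ f_n)|^2\dx\,\mathrm da\leq C\int_{V_n}|\nabla f_n|^2\dx\to0.$$
By Sard's theorem there are regular values $a_n$ of $f_n$ such that the energy of $v_n=\Pi_{a_n}\circ f_n$ in $V_n$ tends to zero. The map $v_n$ belongs to $\cR$. It is smooth outside the finite set $f_n^{-1}(a_n)$, where it has degrees $\pm1$. On $\{|y|\geq3/4\}$ the maps $\nabla\Pi_a$ are uniformly bounded and equicontinuous. Since $\nabla\Pi_a(u)\nabla u=\nabla u$, dominated convergence gives $v_n\to u$ in $H^1$.
\end{proof}

\end{document}
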